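\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}

\def\qq{\mathbb{Q}}
\def\zz{\mathbb{Z}}
\def\pp{\mathbb{P}}
\def\oo{\mathcal{O}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Sym}{\operatorname{Sym}}
\numberwithin{equation}{section}

\begin{document}

\title{Canonical heights on jacobians in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the canonical height of a point on the jacobian of an arbitrary curve over a number field can be computed in deterministic polynomial time. The genus, the number field and the precision are all allowed to vary. No integer is factored into primes, and no regular model, period or theta function is computed. The non-archimedean contributions are found exactly. We also construct, for every curve, a naive height whose distance to the canonical height is polynomially bounded. The two ingredients are a recurrence relation for Riemann--Roch spaces and a uniform quantitative form of base point freeness.
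\end{abstract}

\maketitle

\section{Introduction}

In \cite{djm} R. de Jong and J. S. M\"uller propose to compute canonical heights on hyperelliptic jacobians from a recurrent sequence of division polynomials. Their aim is to dispense with $p$-adic and complex analytic models and with factorisation, and they avoid the latter for suitable points in genus~2. Their limit formula rests on diophantine approximation. It comes without an error bound, and it has to skip certain indices.

Since then M\"uller and M. Stoll have found polynomial time algorithms over $\qq$ in genus 1 and 2, see \cite{ms1,ms2}. These use explicit duplication formulas on the Kummer variety in $\pp^{2^g-1}$, which are also available for hyperelliptic curves of genus~3 \cite{st}. For arbitrary genus one has the algorithms of D. Holmes \cite{ho1}, M\"uller \cite{mu}, and R. van Bommel, Holmes and M\"uller \cite{bhm}. They require the primes of bad reduction, a regular model at each of them, and theta functions in $g$ variables. As far as we know, no polynomial time algorithm has been published for curves of unbounded genus, even for hyperelliptic ones.

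In this paper we give such an algorithm for all curves. We replace the division polynomials by a sequence of matrices of functions on the curve. The next matrix is obtained by squaring the entries of the previous one and solving a linear system. The main point is that this system is well conditioned, uniformly on the jacobian and at all places at once. The recurrence can therefore be run once with rounded real numbers and once modulo a single integer.

\section{Statement of the main results}\label{results}

Let $K$ be a number field, given by the minimal polynomial of a generator. Let $F\in K[x_0,y_0]$ be absolutely irreducible, and let $X$ be the smooth projective model of the possibly singular curve $F=0$. We assume that $X$ has genus $g\ge1$. Let $J$ be its jacobian and $\widehat h\colon J(\overline K)\to\mathbb R$ the absolute canonical height associated to a symmetric theta divisor $\Theta$.

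For a list $s=(s_1,\dots,s_m)$ of non-zero functions on $X$ put $\div(s)=\min_i\div(s_i)$. We specify divisors in the form $\div(s)-\div(s')$, where $s$ and $s'$ are lists of polynomials in $K[x_0,y_0]$. Every $K$-rational divisor has this form. For example, $\div(s)-\div(1,s)$ is the divisor of common zeros of the $s_i$. This covers smooth points given by coordinates, and Mumford representations. Sums of divisors are obtained by multiplying the polynomials $\sum s_iT^i$.

Polynomials are written densely and integers in binary. \emph{Polynomial time} refers to the number of bit operations of a deterministic algorithm, and the polynomial is an absolute one.

\begin{thm}\label{main}
There is an algorithm which, given $K$, $F$, a divisor $D$ of degree zero on $X$ and an integer $N\geq1$, computes $\widehat h([D])$ with an error of at most $2^{-N}$. Its running time is polynomial in $N$ and the length of $(K,F,D)$.
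\end{thm}

This follows from a local result. For a place $v$ of $\qq$, let $\Omega_v$ be an algebraic closure of $\qq_v$ with its usual absolute value $|\cdot|=|\cdot|_v$. For divisors $D,E$ of degree zero with disjoint supports we put
\[
\langle D,E\rangle_v=\sum_{\sigma\colon K\to\Omega_v}\langle D^\sigma,E^\sigma\rangle ,
\]
where $\langle\,,\rangle$ is N\'eron's local pairing, recalled in Subsection \ref{pairings}.

\begin{thm}\label{local}
Given $K$, $F$, $D$, $E$ and $N$, one can compute the following in time polynomial in $N$ and the length of $(K,F,D,E)$:
\begin{enumerate}[\upshape (i)]
\item the number $\langle D,E\rangle_\infty$, with an error of at most $2^{-N}$;
\item pairwise coprime integers $q_1,\dots,q_l>1$ and rational numbers $\mu_1,\dots,\mu_l$ such that
\[
\langle D,E\rangle_p=\sum_i\mu_i\ord_p(q_i)\log p\qquad\text{for every prime }p.
\]
\end{enumerate}
In particular $\sum_p\langle D,E\rangle_p=\sum_i\mu_i\log q_i$.
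\end{thm}

The algorithm evaluates a limit formula, which we now describe. Fix an integer $c$, regarded as part of the input, and put $x=(x_0-c)^{-(\deg F)^2}$. Let $A$ be the divisor of poles of $x$. Its degree $d$ is at least $2g+1$. We write
\[
L(Z)=\{f:\div f+Z\ge0\}\cup\{0\},\qquad R_n=L(nA).
\]
A \emph{constant} will mean a positive integer $C$ that can be computed from the input in polynomial time. Thus $\log C$ is polynomially bounded. We put $C_\infty=C$ and $C_p=|C|_p^{-1}$, so that $\sum_v\log C_v=2\log C$.

Embed $K$ in $\Omega_v$. For a polynomial $q=a\prod(x-\alpha_i)$ let $M(q)=|a|\prod\max(1,|\alpha_i|)$ be its Mahler measure, which is the Gauss norm if $v$ is finite. We extend $M$ multiplicatively to $\Omega_v(x)$, and then to $\Omega_v(X)$ by $M(f)=M(\Nm f)^{1/d}$, where $\Nm$ is the norm to $\Omega_v(x)$. For a divisor $D$ of degree zero over $\Omega_v$ and a point $P$ outside the supports of $D$ and $A$, put
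\[
\psi(D,P)=\log\sup\{|f(P)|: f\in L(2A+D),\ M(f)=1\}-2\log\max(1,|x(P)|).
\]
For $E=\sum m_PP$ put $\psi(D,E)=\sum m_P\psi(D,P)$ and $\|E\|=\sum|m_P|$.

\begin{thm}\label{limit}
There is a constant $C$, depending only on $(K,F,c)$, with the following property. For every $v$, every embedding $K\to\Omega_v$, all divisors $D,E$ of degree zero over $\Omega_v$ with $E$ disjoint from $D$ and $A$, and every $n\ge1$, we have
\[
\Bigl|\langle D,E\rangle-\frac1n\,\psi(nD,E)\Bigr|\le\frac{\|E\|\log C_v}{n}.
\]
\end{thm}

There is a global counterpart. Put $e=2d+1-g$. Choose bases $\tau_1,\dots,\tau_e$ of $L(2A+D)$ and $\tau'_1,\dots,\tau'_e$ of $L(2A-D)$. The products $\tau_i\tau'_j$ lie in $R_4$. Taking the determinant in the symmetric algebra of $R_4$ gives
\[
\kappa(D)=\det(\tau_i\tau'_j)\in\Sym^eR_4,
\]
which up to a scalar depends only on $[D]$. We fix the basis of $R_4$ computed in Lemma \ref{rr}. Let $h$ be the absolute logarithmic Weil height with respect to the corresponding basis of monomials.

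\begin{thm}\label{kummer}
The form $\kappa(D)$ is never zero. There is a constant $C$, depending only on $(K,F,c)$, such that
\[
\bigl|h(\kappa(D))-2\,\widehat h([D])\bigr|\le\log C\qquad\text{for all }[D]\in J(\overline K).
\]
\end{thm}

Earlier bounds for the difference between a naive and the canonical height can be found in \cite{fs,ms2} for genus 2, and in \cite{ho2,st} for hyperelliptic curves of higher genus.

\begin{cor}\label{regulator}
Given $K$, $F$ and divisors $D_1,\dots,D_m$ of degree zero, one can compute in polynomial time a basis of the lattice of all $(a_i)\in\zz^m$ for which $\sum a_i[D_i]$ is torsion. The regulator of the group generated by the $[D_i]$ can be computed to $N$ bits in time polynomial in $N$ and the length of the input.
\end{cor}

Section \ref{prelim} collects what we need about local pairings and Riemann--Roch spaces. Section \ref{bpf} contains the main estimate, and Theorems \ref{limit} and \ref{kummer} are deduced from it in Section \ref{proofsI}. We set up the recurrence in Section \ref{recurrence}, and deal with rounding errors and denominators in Section \ref{precision}. The remaining results are proved in Section \ref{proofsII}. Section \ref{comparison} relates the method to earlier ones.

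\section{Local pairings and Riemann--Roch spaces}\label{prelim}

\subsection{Local and global pairings}\label{pairings}
N\'eron's pairing $\langle D,E\rangle\in\mathbb R$ is defined for divisors of degree zero with disjoint supports on a curve over $\Omega_v$. We use the following properties, for which see \cite{gr} or \cite[III, \S5]{la}.
\begin{enumerate}[\upshape (1)]
\item It is bi-additive, and $\langle\div f,\sum m_PP\rangle=-\sum m_P\log|f(P)|$.
\item For fixed $E$ and $P_0$, the function $P\mapsto\langle P-P_0,E\rangle$ is continuous outside $\supp E$.
\item Let $v$ be finite. Suppose that $D$ extends to a divisor $\mathcal D$ on a proper regular model, with degree zero on every component of the special fibre. Then $\langle D,\sum m_PP\rangle=-\sum m_P\log|f_P(P)|$, where $f_P$ is a local equation of $\mathcal D$ at the reduction of $P$.
\end{enumerate}
If $D$ and $E$ are linearly equivalent divisors over $K$ with disjoint supports, then the theorem of Faltings \cite{fa} and Hriljac \cite{hr} states that
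\begin{equation}\label{fh}
2\,[K:\qq]\,\widehat h([D])=-\sum_v\langle D,E\rangle_v .
\end{equation}

\subsection{Riemann--Roch spaces}
Whenever a space $R_n$ or a list of functions occurs below, the index $n$ and the length of the list are understood to be polynomially bounded in the length of the input. The next lemma is standard. We include a proof because we need it uniformly in $K$.

\begin{lem}\label{rr}
One can compute in polynomial time:
\begin{enumerate}[\upshape (i)]
\item a basis of $R_n$;
\item a basis of $L(Z)$, for a given divisor $Z$;
\item the closed points of a given divisor $E$ disjoint from $A$, their multiplicities and residue fields, and the values at these points of a given function regular there.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $z=(x_0-c)^{-1}$. A function $f$ lies in $R_n$ if and only if $f$ is integral over $K[z]$ and $x^{-n}f$ is integral over $K[1/z]$. We treat the first condition, the second being similar. Let $y$ be a multiple of $y_0$ by a polynomial in $z$ which is integral over $K[z]$. Put $\oo=K[z,y]$, and let $\delta\in K[z]$ be its discriminant. The integral closure $\widetilde\oo$ lies in $\delta^{-1}\oo$. This inclusion and its analogue for $1/z$ confine $R_n$ to an explicit space of polynomial dimension.

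Choose $b\in K[z]$ with $b\equiv z-\alpha\bmod(z-\alpha)^2$ for each root $\alpha$ of $\delta$. Let $\Pi=\prod_t(b\,d/dz-t)$, where $t$ runs over the rational numbers in $[0,\deg\delta)$ with denominator at most $\deg F$. Above $\alpha$, the factor $b\,d/dz-t$ multiplies a leading Puiseux term $(z-\alpha)^u$ by $u-t$. Hence $\Pi$ preserves poles above $\alpha$. Applying the factors in increasing order of $t$, we also see that $\Pi\widetilde\oo\subset\delta\widetilde\oo\subset\oo$. So $f\in\delta^{-1}\oo$ is integral if and only if $\Pi f\in\oo$. As $\Pi$ has polynomial order, this is a linear system of polynomial size.

(ii) For any list $s$ we have $L(nA+\div(s))=\{f:fs_i\in R_n\text{ for all }i\}$. This space is found by solving $w_is_j=w_js_i$ with $w_i\in R_n$. Let $Z=\div(s)-\div(s')$. Choose $n$ with $\deg(nA+\div(s'))\ge2g$, and compute a basis $s''$ of $L(nA+\div(s'))$. Then $\div(s'')=-nA-\div(s')$, so that $Z=nA+\div\bigl((s_is''_j)_{i,j}\bigr)$.

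(iii) Minima of divisors are obtained by concatenating lists, so we may treat the positive and negative parts of $E$ separately. If $E$ is effective and $nd\geq\deg E+2g$, its coordinate algebra is $R_n/L(nA-E)$. Products, and the image of any function regular on $E$, are found by linear algebra in the spaces of (ii). A finite commutative $\qq$-algebra can be split into its local factors, and their residue fields found, in polynomial time \cite{ls}.
\end{proof}

By (ii) we can also compute degrees of divisors and test whether two divisors are disjoint.

\subsection{Constants}
We write $\alpha\ll\beta$ if there is a constant $C$ such that $\alpha\le C_v\beta$ for all $v$, all embeddings into $\Omega_v$, and all values of the variables in the statement. We write $\asymp$ for $\ll$ in both directions. A product of polynomially many uniformly computed constants is a constant. In particular, factorials of polynomially bounded integers can be absorbed. Until the end of Section~\ref{proofsI} the input is $(K,F,c)$.

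Vectors and polynomials carry the maximum norm $\|\cdot\|$ of their coefficients. On $R_n$ we use the basis from Lemma \ref{rr}. Three remarks will be used repeatedly.

First, let $\Lambda$ be a matrix over a number field, both computed in polynomial time. A common denominator and a bound for the conjugates of the entries show that $\|\Lambda w\|\ll\|w\|$. If $\Lambda$ is injective, the same argument for a left inverse gives $\|\Lambda w\|\asymp\|w\|$.

Second, for polynomials in one variable of polynomially bounded degree, we have $M(q)\asymp\|q\|$ and hence $\|\prod q_i\|\asymp\prod\|q_i\|$, see \cite[\S1.6]{bg}.

Third, let $\deg q<m$. By Lagrange interpolation, any $m$ distinct integers in a polynomially bounded range include an $a$ with $|q(a)|\gg\|q\|$.

\section{Uniform base point freeness}\label{bpf}

In this section we fix an embedding $K\to\Omega_v$, and all points, divisors and functions are taken over $\Omega_v$. Let $R=\bigcup_nR_n$. For $f\in R_n$ we put
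\[
|f|_{n,P}=|f(P)|/\max(1,|x(P)|)^n,
\]
extended by continuity to all points $P$. The norm $\Nm f$ is a polynomial in $x$ of degree at most $nd$, and $\Nm f/f\in R_{n(d-1)}$ if $f\neq0$.

\begin{prop}\label{norm}
For $f\in R_n$ we have $M(f)\asymp\|f\|$ and $|f|_{n,P}\ll M(f)$.
\end{prop}

\begin{proof}
Let $\|f\|=1$ and $m=nd$. Choose a polynomially bounded integer $a\ne0$ such that the values of $x_0$ on the fibre $x=a$ avoid the zeros of the discriminant and the leading coefficient of $F$ in $y_0$. Then $t=x-a$ is a local parameter at each of the $d$ points of this fibre. Let $f_1,\dots,f_d\in\Omega_v[t]$ be the Taylor polynomials of $f$ of order $md$ at these points. Each map $f\mapsto f_i$ is given by a matrix over the residue field of the point, computable in polynomial time. Hence $\|f_i\|\ll1$. Since
\[
\Nm f\equiv f_1\cdots f_d\bmod t^{md+1}\qquad\text{and}\qquad\deg\Nm f\le m,
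\]
we get $\|\Nm f\|\ll1$.

A non-zero element of $R_n$ has at most $m$ zeros. So the first $m+1$ coefficients of any one $f_i$ determine $f$, and one of them is $\gg1$. For $0<|\rho|\le1$ it follows that $\|f_i(\rho t)\|\gg|\rho|^m$. Thus there is a constant $C$ such that $\prod_if_i(\rho t)$ has norm at least $C_v^{-1}|\rho|^{md}$, while its coefficients in degrees above $md$ are at most $C_v|\rho|^{md+1}$. If $|\rho|<C_v^{-2}$, then the largest coefficient occurs in degree at most $md$, and so it comes from $\Nm f$. Letting $|\rho|$ tend to $C_v^{-2}$ gives $\|\Nm f\|\gg1$. This proves the first assertion.

If $|x(P)|\le1$, then $f(P)$ is a root of the monic polynomial $T\mapsto\Nm(T-f)(x(P))$. Its values at $T=0,\dots,d$ are $\ll1$, hence so are its coefficients and its roots. If $|x(P)|>1$, apply the same argument to $\Nm(Tx^n-f)(x(P))/x(P)^{nd}$.
\end{proof}

From now on we pass freely between $\|\cdot\|$, which satisfies the triangle inequality, and $M$, which is multiplicative. The next lemma is a division with remainder.

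\begin{lem}\label{division}
Let $Z$ be a divisor of degree $2d$, let $\xi\in L(nA-Z)$ satisfy $M(\xi)=1$, and let $k\ge1$ be polynomially bounded. There are $f\in L(Z-A)$ with $M(f)=1$, and $\ell=x-a$ with $a\in\{0,\dots,nd\}$, such that the following holds. If $z\in L(Z+kA)$ and $\varepsilon\in R_{n+k}$ satisfy $\xi z\equiv\varepsilon\bmod\ell^kR$, then
\[
z=\ell^kh+bf\qquad\text{with}\quad h\in L(Z),\quad b\in R_{k+1},\quad\|b\|\ll\|\varepsilon\|.
\]
\end{lem}

\begin{proof}
As $\deg(Z-A)\ge g$, there is an $f\in L(Z-A)$ with $M(f)=1$. Put $\varphi=\xi f\in R_{n-1}$. Since $M(\Nm\varphi)=1$, we can choose $a$ with $|\Nm\varphi(a)|\gg1$. Let $A_a$ be the divisor of zeros of $\ell$. The inverse $\nu\in\Omega_v[x]$ of $\Nm\varphi$ modulo $\ell^k$, taken of degree less than $k$, satisfies $\|\nu\|\ll1$. So $b'=\varepsilon\,\nu\Nm\varphi/\varphi$ lies in some $R_{n'}$ and satisfies $\|b'\|\ll\|\varepsilon\|$ and $b'\varphi\equiv\varepsilon\bmod\ell^kR$.

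The map $R_{k+1}\to R/\ell^kR$ is onto, because $(k+1)A-kA_a\sim A$ is non-special. For each of the possible values of $a$ we can therefore compute, over $K$, a linear map $R_{n'}\to R_{k+1}$ preserving classes modulo $\ell^k$. Let $b$ be the image of $b'$. Then $\|b\|\ll\|\varepsilon\|$ and $\xi(z-bf)\in\ell^kR$.

The effective divisor $\div\xi+nA-Z$ is contained in $\div\varphi+(n-1)A$, which is disjoint from $A_a$. Hence $z-bf\in L(Z+kA-kA_a)=\ell^kL(Z)$.
\end{proof}

The smoothness of $X$ enters through the following lemma.

\begin{lem}\label{diagonal}
For all points $P,Q$ there are $p\in L(A-Q)$ and $q\in L(A+Q)$ with $M(p)=M(q)=1$ and $|pq|_{2,P}\gg1$.
\end{lem}

\begin{proof}
We first work on $X\times X$ over $K$. Let $\Delta$ be the diagonal and put $\oo(n)=\oo(nA)\boxtimes\oo(nA)$. For $n\ge1$ this bundle has no higher cohomology, and its space of sections is $R_n\otimes R_n$.

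Since $A$ is very ample, $\oo(1)(-\Delta)$ is generated by the sections $s\otimes t-t\otimes s$. The bundle $\oo(1)(\Delta)$ is also globally generated. This is clear away from $\Delta$. Its restriction to $\Delta$ has degree $2d+2-2g\ge2g$, and sections of the restriction lift because $H^1(\oo(1))=0$.

Let $(p_i)$ and $(q_j)$ be bases of the spaces of sections of these two bundles. The products $p_iq_j\in R_2\otimes R_2$ have no common zero. They can be computed in polynomial time. Indeed, the $p_i$ span the kernel of $R_1\otimes R_1\to R_2$, and the vectors $(p_iq_j)_i$ span the solutions of $w_ip_l=w_lp_i$ with $w_i\in R_2\otimes R_2$.

The Koszul complex of the $p_iq_j$ is exact, and $H^1(\oo(3))=H^2(\oo(1))=0$. So every element of $R_7\otimes R_7$ is a combination of the $p_iq_j$ with coefficients in $R_5\otimes R_5$. Compute such combinations for the four elements $x^\alpha\otimes x^\beta$ with $\alpha,\beta\in\{0,7\}$. Now restrict to $X\times\{Q\}$, trivialising $\oo(A)$ at $Q$ by $1$ if $|x(Q)|\le1$ and by $x$ otherwise. The $p_i$ restrict to elements of $L(A-Q)$, and the $q_j$ to elements of $L(A+Q)$. By Proposition \ref{norm}, the restricted products and coefficients have norm $\ll1$. We have written both $1$ and $x^7$ as such combinations, and $\max(|1|_{7,P},|x^7|_{7,P})=1$. So one restricted product $pq$ has $|pq|_{2,P}\gg1\gg M(pq)$. It remains to rescale $p$ and $q$.
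\end{proof}

We come to the main estimate. Its constant does not depend on the divisors.

\begin{thm}\label{triple}
Let $Z_1,Z_2,Z_3$ be divisors of degree $2d$ with $Z_1+Z_2+Z_3=6A$, and let $P$ be a point. Then there are $h_i\in L(Z_i)$ with $M(h_i)=1$ and $|h_1h_2h_3|_{6,P}\gg1$.
\end{thm}

\begin{proof}
Let $Z$ have degree $2d$, and write $Z+\div u=Q_1+\dots+Q_{2d}$ with $M(u)=1$. Apply Lemma \ref{diagonal} to each pair $(P,Q_i)$, and put
\[
\xi=u^{-1}\prod p_i\in L(2dA-Z),\qquad z=u\prod q_i\in L(Z+2dA).
\]
Then $M(\xi)=M(z)=1$ and $|\xi z|_{4d,P}\gg1$. Lemma \ref{division}, with $n=k=2d$ and $\varepsilon=\xi z$, gives
\[
\xi z=\ell^{2d}\,\xi h+b\,\xi f,\qquad\|b\|\ll1 .
\]
As $M(\ell)\ge1$, this identity implies $M(h)\ll1$. Evaluating it at $P$ shows that $|\xi h|_{2d,P}\gg1$ or $|\xi f|_{2d-1,P}\gg1$. The last quantity is the maximum of $|\xi f|_{2d,P}$ and $|\xi xf|_{2d,P}$, and $h$, $f$ and $xf$ all lie in $L(Z)$.

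Thus for each $i$ there are $\xi_i\in L(2dA-Z_i)$ and $h_i\in L(Z_i)$ with $M(\xi_i)=M(h_i)=1$ and $|\xi_ih_i|_{2d,P}\gg1$. The product $\xi_1\xi_2\xi_3$ lies in $R_{6d-6}$, so $|\xi_1\xi_2\xi_3|_{6d-6,P}\ll1$. The theorem follows on dividing.
\end{proof}

\begin{cor}\label{quasi}
There is a constant $C$ such that, for all divisors $D_1,D_2$ of degree zero and all $P$ outside the supports of $D_1$, $D_2$ and $A$,
\[
|\psi(D_1+D_2,P)-\psi(D_1,P)-\psi(D_2,P)|\le\log C_v .
\]
\end{cor}

\begin{proof}
If three divisors of degree zero add up to $0$, then the sum of their values of $\psi$ is $O(\log C_v)$. The lower bound is Theorem \ref{triple} and the upper bound is Proposition \ref{norm}. Apply this to $(D_1,D_2,-D_1-D_2)$, to $(D_1+D_2,-D_1-D_2,0)$ and to $(0,0,0)$.
\end{proof}

We will also need a Nullstellensatz.

\begin{lem}\label{bezout}
Let $u_1,\dots,u_m\in R_n$ satisfy $\|u_i\|\ll1$, and $\max_i|u_i|_{n,P}\gg1$ for all $P$. Put $k=2nd-1$. Then every $q\in\Omega_v[x]$ of degree at most $k$ can be written as $\sum a_iu_i$ with $a_i\in R_{k-n}$ and $\|a_i\|\ll\|q\|$.
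\end{lem}

\begin{proof}
Some $u=u_i$ has $M(u)\gg1$. Regard $\Nm u$ as a binary form of degree $nd$. Let $P_1+\dots+P_{nd^2}$ be the pull-back to $X$ of its divisor of zeros. For an integer $t\in[0,mnd^2]$ put $u'=\sum t^{i-1}u_i$. By interpolation, for each $j$ we have $|u'|_{n,P_j}\gg1$ with at most $m-1$ exceptions $t$. Choose a $t$ which is an exception for no $j$. Then
\[
|\operatorname{Res}(\Nm u,\Nm u')|=M(u)^{nd^2}\prod_j|u'|_{n,P_j}\gg1 .
\]
Cramer's rule for the Sylvester matrix gives $q=a\Nm u+a'\Nm u'$, where $a$ and $a'$ are polynomials of degree less than $nd$ and norm $\ll\|q\|$. Finally, $\Nm u/u$ and $\Nm u'/u'$ lie in $R_{n(d-1)}$ and have norm $\ll1$.
\end{proof}

\section{Proof of Theorems \ref{limit} and \ref{kummer}}\label{proofsI}

\begin{proof}[Proof of Theorem \ref{limit}]
By additivity of the pairing it suffices to treat $n=1$. Fix $E$ and put $\beta(D)=\psi(D,E)-\langle D,E\rangle$. Since $L(2A+D+\div f)=f^{-1}L(2A+D)$, we have
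\[
\psi(D+\div f,P)=\psi(D,P)-\log|f(P)|+\log M(f).
\]
As $\deg E=0$, property (1) shows that $\beta(D)$ depends only on $[D]$. Corollary \ref{quasi} gives
\[
|\beta(D)|\le|\beta(mD)|/m+\|E\|\log C_v\qquad(m\ge1).
\]
So it is enough to show that $\beta(mD)$ is bounded along some infinite sequence of $m$. No uniformity is needed here.

Let $k$ be a finite extension of $\qq_v$ over which all the data are defined. As $J(k)$ is compact, $[mD]\to0$ along some infinite sequence. Let $Y$ be twice the divisor of zeros of $x-a$, for an integer $a\notin x(\supp E)$. The map $X^{(2d)}\to\operatorname{Pic}^{2d}X$ is smooth. Along our sequence there are therefore effective divisors $Y_m\sim2A+mD$ with $Y_m\to Y$.

By property (2), the numbers $\langle Y_m-2A,E\rangle$ are bounded. Let $P\in\supp E$. Since $1\in L(Y_m)$, the numbers $\psi(Y_m-2A,P)$ are bounded below. Put $\pi_m=\prod_{Q\in Y_m}(x-x(Q))$, with multiplicities, so that $\pi_m\to(x-a)^{2d}$. We have $\pi_mL(Y_m)\subset R_{2d}$, the measures $M(\pi_m)$ are bounded, and $\pi_m(P)$ stays away from zero. By Proposition \ref{norm} the numbers $\psi(Y_m-2A,P)$ are also bounded above. Hence $\beta(mD)=\beta(Y_m-2A)$ is bounded.
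\end{proof}

For the next proof we attach a volume to linearly independent functions $\tau=(\tau_1,\dots,\tau_m)$ over $\Omega_v$, by
\[
\vol(\tau)=\inf\Bigl\{\prod M(h_i):h_1\wedge\dots\wedge h_m=\tau_1\wedge\dots\wedge\tau_m\Bigr\}.
\]
Let $Z$ have degree $2d$, and choose $\xi\in L(3A-Z)$ with $M(\xi)=1$. On $L(Z)$ the function $M$ is then equivalent to the norm $h\mapsto\|\xi h\|$, which we replace by the euclidean norm if $v=\infty$. For this norm, the volume is the usual norm on the exterior power, and it equals base times height. Therefore, if $\tau$ is a basis of $L(Z)$ and $\lambda\neq0$ is a linear form on $L(Z)$ vanishing on $\tau_2,\dots,\tau_e$, we have
\begin{equation}\label{baseheight}
\vol(\tau)\asymp\vol(\tau_2,\dots,\tau_e)\,\frac{|\lambda(\tau_1)|}{|\lambda|},\qquad\text{where }|\lambda|=\sup_{M(h)=1}|\lambda(h)|.
\end{equation}

\begin{lem}\label{kummerlocal}
For bases $\tau$ of $L(2A+D)$ and $\tau'$ of $L(2A-D)$, the element $\det(\tau_i\tau'_j)$ of $\Sym^eR_4$ satisfies $\|\det(\tau_i\tau'_j)\|\asymp\vol(\tau)\vol(\tau')$.
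\end{lem}

\begin{proof}
The quotient of the two sides does not depend on the bases. Expanding the determinant bounds its norm by $\ll\prod M(\tau_i)M(\tau'_i)$, for all bases. This gives the upper bound.

For the lower bound we choose $\tau_i$, $\tau'_i$ and a point $P_i$ inductively. Take $\tau_i$ and $\tau'_i$ vanishing at $P_1,\dots,P_{i-1}$, with $M(\tau_i)=M(\tau'_i)=1$. The polynomial $\Nm(\tau_i\tau'_i)$ has measure $1$, so it has absolute value at least $1$ at infinitely many points of absolute value $1$. Hence there is a point $P_i\notin\supp D$ with $|x(P_i)|=1$ and $|\tau_i\tau'_i(P_i)|\ge1$. The matrices $(\tau_i(P_j))$ and $(\tau'_i(P_j))$ are triangular and invertible, so $\tau$ and $\tau'$ are bases, of volume at most $1$.

Regard $\det(\tau_i\tau'_j)$ as a polynomial function on the dual of $R_4$. The linear form $f\mapsto\sum_jf(P_j)$ has norm $\ll1$, and the value of our polynomial there is $\prod_i\tau_i\tau'_i(P_i)$. So the polynomial has norm $\gg1$.
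\end{proof}

\begin{proof}[Proof of Theorem \ref{kummer}]
Lemma \ref{kummerlocal} shows that $\kappa(D)\ne0$. Choose a divisor
\[
E=-D+\div f=\sum_{i=1}^d(P'_i-P_i)
\]
with all $P_i,P'_i$ outside the supports of $D$ and $A$. This is possible since $|A-D|$ and $|A|$ have no base points. Let $K'\supset K$ be a number field over which everything is defined, and write $\Av=[K':\qq]^{-1}\sum_v\sum_{K'\to\Omega_v}$. Below, $\approx$ denotes equality up to the logarithm of a constant. Such constants do not depend on $D$ or $K'$, because $\Av\log C_v=2\log C$.

For a divisor $B$ of degree zero put $\chi(B)=\Av\log\vol(\tau)$, where $\tau$ is a $K'$-basis of $L(2A+B)$. Almost all terms vanish, and by the product formula the sum does not depend on $\tau$. Proposition \ref{norm} and Lemma \ref{kummerlocal} give
\[
\chi(0)\approx0,\qquad h(\kappa(D))\approx\chi(D)+\chi(-D).
\]
Moreover $\chi(B+\div f)-\chi(B)=-e\Av\log M(f)$ does not depend on $B$. Therefore
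\begin{equation}\label{second}
\chi(D+E)-\chi(D)-\chi(E)+\chi(0)=2\chi(0)-\chi(D)-\chi(-D)\approx-h(\kappa(D)).
\end{equation}

We compute the left hand side by moving one point at a time. Fix a local parameter $\pi$ at each point $P\in\{P_i,P'_i\}$. Let $\lambda_{B,P}$ be the non-zero linear form $u\mapsto(\pi^mu)(P)$ on $L(2A+B)$, where $m$ is the multiplicity of $P$ in $B$. Put $\eta(B,P)=\Av\log|\lambda_{B,P}|$. If $B'=B+P'-P$, then $\lambda_{B,P}$ and $\lambda_{B',P'}$ have the same kernel. So \eqref{baseheight} and the product formula give
\[
\chi(B')-\chi(B)\approx\eta(B,P)-\eta(B',P').
\]
Next, apply Corollary \ref{quasi} to $B$ and $D$ at a point $Q$, and let $Q$ tend to $P$. We obtain $\eta(B+D,P)\approx\eta(B,P)+\Av\psi(D,P)$. Hence
\[
\bigl(\chi(B'+D)-\chi(B+D)\bigr)-\bigl(\chi(B')-\chi(B)\bigr)\approx-\Av\psi(D,P'-P).
\]
Sum this over the $d$ steps leading from $B=0$ to $B=E$. The left hand side of \eqref{second} is then $\approx-\Av\psi(D,E)$. By Theorem \ref{limit} and \eqref{fh}, this is $\approx-\Av\langle D,E\rangle=-2\widehat h([D])$.
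\end{proof}

\section{A recurrence relation}\label{recurrence}

To gain $N$ bits from Theorem \ref{limit} we need $n$ of size about $2^N$. The functions in $L(2A+nD)$ are then too large to write down. We will only handle certain products of them, which lie in the fixed space $R_6$.

From now on the divisors $D$ and $E$ of Theorem \ref{local} are part of the input, and $c$ is a polynomially bounded integer for which $A$ is disjoint from $E$. Such a $c$ is found by trying $c=0,1,2,\dots$ in turn.

In order not to split primes in $K$, we do all linear algebra over $\qq$. For a $K$-vector space $V$ put $V_v=V\otimes_\qq\qq_v$. An element $f$ of $V\otimes_\qq\Omega_v$ has one component $f^\sigma$ for each $\sigma\colon K\to\Omega_v$. We give $R_n\otimes_\qq\Omega_v$ the maximum norm for the $\qq$-basis formed from our basis of $R_n$ and the power basis of $K$. Using the dual basis for the trace form, one sees that $\|f\|\asymp\max_\sigma\|f^\sigma\|$. Put $r=e\,[K:\qq]$.

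\begin{defn}
Vectors $w_1,\dots,w_r$ are \emph{$\gamma$-balanced} if
\[
\gamma^{-1}\|a\|\le\Bigl\|\sum a_jw_j\Bigr\|\le\gamma\|a\|\qquad\text{for all }a\in\Omega_v^r.
\]
Fix a constant $\Gamma$, and let $B$ be a $K$-rational divisor of degree zero. A $\qq_v$-basis $\tau$ of $L(2A+B)_v$ is \emph{reduced} if there is a list of at most $r$ elements $\xi_i\in L(4A-B)_v$ such that the columns of the matrix $(\xi_i\tau_j)$ over $(R_6)_v$ are $\Gamma_v$-balanced.

An $r\times r$ matrix $U=(u_{ij})$ over $(R_6)_v$ is \emph{admissible for $B$} if its columns are $\Gamma_v$-balanced and
\[
u_{ij}=\tau_i^2\,\tau'_j
\]
for a reduced basis $\tau$ of $L(2A+B)_v$ and a basis $\tau'$ of $L(2A-2B)_v$. Note that $\tau'$ is then reduced as well.
\end{defn}

The constants in the next two statements depend on $\Gamma$, but not on $B$.

\begin{lem}\label{reduced}
Let $\tau$ be a reduced basis of $L(2A+B)_v$, with $\xi_i$ as above. Fix $\sigma$, and put $\alpha=\max_iM(\xi_i^\sigma)$ and $\beta=\max_jM(\tau_j^\sigma)$. Then $\alpha\beta\asymp1$. Moreover, for $P$ outside the supports of $A^\sigma$ and $B^\sigma$,
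\[
\max_j|\tau_j^\sigma(P)|\asymp\beta\,\sup\{|h(P)|:h\in L(2A^\sigma+B^\sigma),\ M(h)=1\}.
\]
\end{lem}

\begin{proof}
The entries $\xi_i\tau_j$ have norm at most $\Gamma_v$, so $\alpha\beta\ll1$. Take $h$ as in the supremum, extend it by zero to the other components, and write $h=\sum a_j\tau_j$ with $a_j\in\Omega_v$. Balancedness gives $\|a\|\ll\max_i\|\xi_ih\|\asymp\alpha$. In particular $\alpha\ne0$. From $\xi_i^\sigma h=\sum_ja_j\xi_i^\sigma\tau_j^\sigma$ we get $\alpha\ll\|a\|\alpha\beta\ll\alpha^2\beta$. So $\alpha\beta\asymp1$ and $\|a\|\ll\beta^{-1}$, whence $\beta|h(P)|\ll\max_j|\tau_j^\sigma(P)|$. The opposite inequality is trivial.
\end{proof}

For any $r\times r$ matrix $U$ over $(R_6)_v$ we define the linear map
\[
\Lambda_U\colon(R_6)_v^r\to(R_{18})_v^{r^3},\qquad w\mapsto\bigl(w_ju_{il}^2-w_lu_{ij}^2\bigr)_{i,j,l}.
\]
Let $n_1\le n_2$ be the dimensions of its source and its target.

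\begin{prop}\label{conditioning}
Let $U=(\tau_i^2\tau'_j)$ be admissible for $B$.
\begin{enumerate}[\upshape (i)]
\item We have $\max_{i,j}|u_{ij}^\sigma|_{6,P}\asymp1$ for all $\sigma$ and $P$.
\item The kernel of $\Lambda_U$ consists of the vectors $(\tau_j'^{\,2}h)_j$ with $h\in L(2A+4B)_v$. It has dimension $r$.
\item We have $\operatorname{dist}(w,\ker\Lambda_U)\ll\|\Lambda_Uw\|$ for all $w$.
\end{enumerate}
\end{prop}

\begin{proof}
Extension of scalars to $\Omega_v$ preserves kernels and distances to subspaces. So we may work on one component, and we drop $\sigma$ from the notation. After rescaling $\tau$ and $\tau'$ without changing $U$, we have $\max_jM(\tau'_j)=M(\tau'_m)=1$ for some $m$. By Lemma \ref{reduced}, $\max_iM(\tau_i)\asymp1$.

(i) The upper bound follows from Proposition \ref{norm}. For the lower bound, apply Theorem \ref{triple} to $2A+B$, $2A+B$ and $2A-2B$. By Lemma \ref{reduced},
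\[
|h_1h_2h_3(P)|\ll\max_i|\tau_i(P)|^2\max_j|\tau'_j(P)|=\max_{i,j}|u_{ij}(P)|.
\]
This proves (i) for all but finitely many $P$, and by continuity for all $P$.

(ii) The equations say that $w_j=\tau_j'^{\,2}h$ for a rational function $h$. We have $\min_j\div\tau'_j=-(2A-2B)$, since this linear system has no base points. So all $w_j$ lie in $R_6$ if and only if $h\in L(2A+4B)$.

(iii) Put $\delta=\|\Lambda_Uw\|$, $Z=2A+4B$ and $k=24d-1$. Let $f$ and $\ell$ be given by Lemma \ref{division} for $\xi=\tau_m'^{\,2}\in L(6A-Z)$. By (i) and Lemma \ref{bezout} we can write $\ell^k=\sum a_{ij}u_{ij}^2$, with $a_{ij}\in R_{k-12}$ of norm $\ll1$. Put
\[
z=\sum_{i,j}a_{ij}w_j\tau_i^4\in L(Z+kA).
\]
For each $l$, the function
\[
\varepsilon_l=\tau_l'^{\,2}z-\ell^kw_l=\sum_{i,j}a_{ij}\bigl(w_ju_{il}^2-w_lu_{ij}^2\bigr)\in R_{k+6}
\]
has norm $\ll\delta$. Since $\xi z\equiv\varepsilon_m\bmod\ell^kR$, Lemma \ref{division} gives $z=\ell^kh+bf$ with $h\in L(Z)$ and $\|b\|\ll\delta$. Now
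\[
\ell^k(\tau_l'^{\,2}h-w_l)=\varepsilon_l-b\,\tau_l'^{\,2}f ,
\]
and $\tau_l'^{\,2}f\in R_5$ has measure at most $1$. So the right hand side has norm $\ll\delta$. As $M(\ell)\ge1$, we conclude that $\|\tau_l'^{\,2}h-w_l\|\ll\delta$.
\end{proof}

A \emph{successor} of $U$ is a matrix whose columns form a $\Gamma_v$-balanced basis of $\ker\Lambda_U$. By (ii), a successor has the form $(\tau_i'^{\,2}\tau''_j)$ and is admissible for $-2B$. This is our recurrence. The constants in Proposition \ref{conditioning} remain the same however often it is applied.

To start it, compute $\qq$-bases $\tau^{(0)}$ of $L(2A+D)$ and $\tau^{(1)}$ of $L(2A-2D)$, and a non-zero $\xi\in L(4A-D)$. Scale $\tau^{(1)}$ so that $U_0=\bigl((\tau^{(0)}_i)^2\tau^{(1)}_j\bigr)$ has integer coordinates. The columns of $(\xi\tau_j^{(0)})$ are linearly independent over $\qq$, and so are those of $U_0$. We can therefore fix a constant $\Gamma\ge2^{n_2+1}$ for which $U_0$ is admissible for $D$ at every place.

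For a list $u=(u_i)$ of functions over $\qq_v$ we put
\[
\rho_v(u)=\sum_\sigma\sum_Pm_P\log\max_i|u_i^\sigma(P)|,\qquad\text{where }E^\sigma=\sum m_PP .
\]

\begin{prop}\label{series}
There is a constant $C$ such that, for every $v$, every $n\ge0$ and every sequence of successors $U_0,U_1,U_2,\dots$ at $v$,
\[
\Bigl|\langle D,E\rangle_v-\rho_v(\tau^{(0)})-\sum_{k=0}^{n-1}\frac{\rho_v(U_k)}{(-2)^{k+1}}\Bigr|\le2^{-n}\log C_v .
\]
\end{prop}

\begin{proof}
We have $U_k=\bigl((\tau_i^{(k)})^2\tau_j^{(k+1)}\bigr)$, where $\tau^{(k)}$ is a reduced basis of $L(2A+(-2)^kD)_v$. Hence $\rho_v(U_k)=2\rho_v(\tau^{(k)})+\rho_v(\tau^{(k+1)})$, and
\[
\rho_v(\tau^{(0)})+\sum_{k<n}(-2)^{-k-1}\rho_v(U_k)=(-2)^{-n}\rho_v(\tau^{(n)}).
\]
Apply Lemma \ref{reduced} to $\tau^{(n)}$. The factor $\beta$ drops out since $\deg E^\sigma=0$, and $|x(P)|\ll1$ on $E^\sigma$. So $\rho_v(\tau^{(n)})$ equals $\sum_\sigma\psi((-2)^nD^\sigma,E^\sigma)$ up to $O(\log C_v)$. By Theorem \ref{limit}, it therefore equals $(-2)^n\langle D,E\rangle_v$ up to $\log C_v$, for a suitable constant $C$.
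\end{proof}

\section{Precision and denominators}\label{precision}

We first show that an approximate run of the recurrence stays close to an exact one.

\begin{lem}\label{step}
There is a constant $C$ with the following property. Let $U$ be admissible at $v$. Let $\widetilde U$ be a matrix over $R_6$ with $\|U-\widetilde U\|\le\epsilon<C_v^{-1}$. From $\widetilde U$ one can compute in polynomial time a matrix $\widetilde U'$ over $R_6$ such that $\|U'-\widetilde U'\|\le C_v\epsilon$ for some successor $U'$ of $U$. For finite $v$, the matrix $\widetilde U'$ has integer coordinates and does not depend on $v$.
\end{lem}

\begin{proof}
The rational $n_2\times n_1$ matrix $\widetilde\Lambda=\Lambda_{\widetilde U}$ satisfies $\|\widetilde\Lambda-\Lambda_U\|\ll\epsilon$. We compute invertible rational matrices $V,W$ for which $V\widetilde\Lambda W$ is diagonal, in such a way that $V^{\pm1}$ and $W^{\pm1}$ have operator norm at most $\gamma$.

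For finite $v$ we use the Smith normal form of an integer multiple of $\widetilde\Lambda$, see \cite{kb}. Then $V$ and $W$ are unimodular and $\gamma=1$. For $v=\infty$ we use exact Gaussian elimination with complete pivoting. Up to permutations, $V^{-1}$ and $W^{-1}$ are then unitriangular with entries in $[-1,1]$, so we can take $\gamma=2^{n_2}$.

On the $r$-dimensional space $W^{-1}\ker\Lambda_U$, the diagonal matrix has norm $\ll\epsilon$. This space meets every coordinate subspace of dimension $n_1-r+1$ non-trivially. Hence the $r$ smallest diagonal entries are $\ll\epsilon$. For finite $v$ we can take these to be the last $r$ entries, whatever $v$ is. Let $\widetilde U'$ consist of the corresponding columns $\widetilde w_j$ of $W$. They are $\gamma$-balanced, and $\|\Lambda_U\widetilde w_j\|\ll\epsilon$.

By Proposition \ref{conditioning}(iii) there are a constant $C'$ and vectors $w_j\in\ker\Lambda_U$ with $\|w_j-\widetilde w_j\|\le C'_v\epsilon$. Put $C=2^{n_2+1}rC'$. Since $C_v\epsilon<1$, the $w_j$ are $1$-balanced if $v$ is finite and $2\gamma$-balanced if $v=\infty$. So they form a $\Gamma_v$-balanced basis of the kernel.
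\end{proof}

From now on $C$ denotes a common multiple of the constants in Proposition \ref{series} and Lemma \ref{step}. We also require that
\begin{equation}\label{values}
\max_{i,j}|u_{ij}^\sigma|_{6,P}\ge C_v^{-1}\qquad\text{and}\qquad|f^\sigma|_{6,P}\le C_v\|f\|
\end{equation}
for all admissible $U$ and all $f\in(R_6)_v$. To recognise the local pairings exactly we need to bound their denominators. A regular model appears in the proof of this bound, but not in the algorithm.

\begin{lem}\label{denominator}
For each prime $p\mid C$, the number $\langle D,E\rangle_p/\log p$ is rational, with denominator at most $H=2C^{3rn_1}$.
\end{lem}

\begin{proof}
Bases of saturated $\zz_p$-lattices are $1$-balanced. So for each integer $m$ there is a matrix $U(m)$, with coordinates in $\zz_p$, which is admissible for $mD$. It has $rn_1$ coordinates. Hence $U(m)\equiv U(m')\bmod C^3$ for some $0\le m<m'\le C^{3rn_1}$.

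Let $\tau'$ and $\tau''$ be the bases of $L(2A-2mD)_p$ and $L(2A-2m'D)_p$ to which the rows of these two matrices are proportional. Over each completion of $K$ above $p$, they define two morphisms $X\to\pp^{r-1}$. By \eqref{values}, at every point $P$ the entries of $U(m)-U(m')$ are strictly smaller than the largest entry of $U(m)$. Looking at the row containing that entry, we see that the two images of $P$ have the same reduction.

Choose a proper regular model to which both morphisms extend. They agree on its reduced special fibre. So the divisor $\min_j\div\tau''_j-\min_j\div\tau'_j$ on the model, which represents the difference of the two pull-backs of $\oo(1)$, has degree zero on every component. It extends $2(m'-m)D$. Property (3) now gives
\[
2(m'-m)\langle D,E\rangle_p=\rho_p(\tau')-\rho_p(\tau'').
\]
By Gauss's lemma, $\rho_p(\tau')$ is the logarithm of the Gauss norm of the rational function $\prod_{\sigma,P}\bigl(\sum_j\tau_j'^{\,\sigma}(P)T^j\bigr)^{m_P}\in\qq_p(T)$. So it lies in $\zz\log p$, and the same holds for $\tau''$.
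\end{proof}

\section{Proof of Theorems \ref{main} and \ref{local}}\label{proofsII}

\begin{proof}[Proof of Theorem \ref{local}]
(i) Take $n=N+1+\lceil\log_2C\rceil$. Starting from $U_0$, apply Lemma \ref{step} $n$ times at $v=\infty$, rounding the coordinates to $N'$ binary places after each step. If $(2C)^{n+1}2^{-N'}<1$, then by induction there is a sequence of successors $U_k$ with $\|U_k-\widetilde U_k\|\le(2C)^k2^{-N'}$ for $k\leq n$. By \eqref{values}, a polynomially bounded $N'$ ensures that $|\rho_\infty(U_k)-\rho_\infty(\widetilde U_k)|\le2^{-N-2}$. The numbers $\rho_\infty(\tau^{(0)})$ and $\rho_\infty(\widetilde U_k)$ are approximated from the values provided by Lemma \ref{rr}(iii), by approximating the complex embeddings of the residue fields. Proposition \ref{series} then gives (i).

(ii) For a list $u$ of functions in $K(X)$, regular and without common zero on $E$, put
\[
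G(u)=\prod_{P}\Bigl(\operatorname{cont}\,N_{K(P)/\qq}\sum_iu_i(P)T^i\Bigr)^{m_P}\in\qq_{>0}.
\]
Here $P$ runs over the closed points of $E$, and $\operatorname{cont}$ denotes the content of a polynomial in $\qq[T]$. This number is computable in polynomial time. By Gauss's lemma, $\rho_p(u)=\log|G(u)|_p$ for every prime $p$.

Take the least $n$ with $2^n>2H^2C^3$. Starting from $U_0$, apply the finite case of Lemma \ref{step} $n$ times, reducing the coordinates modulo $C^{n+3}$ after each step. This is a single computation with integers, and it produces matrices $\widetilde U_k$. For each $p\mid C$, induction gives a sequence of $p$-adic successors $U_k$ with $\|U_k-\widetilde U_k\|\le C_p^{k-n-3}$. By \eqref{values} and the ultrametric inequality,
\[
\rho_p(U_k)=\log|G(\widetilde U_k)|_p\qquad(p\mid C,\ k\le n).
\]

Now compute pairwise coprime integers $q_i>1$ such that $C$, $G(\tau^{(0)})$ and all $G(\widetilde U_k)$ are products of integral powers of the $q_i$. This takes polynomial time \cite{be}. Write $\ord_q$ for the exponent of $q$ in such a product. Each $q=q_i$ either divides $C$ or is prime to $C$.

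For $p\nmid C$ we have $C_p=1$, so Proposition \ref{series} with no terms in the sum gives $\langle D,E\rangle_p=\log|G(\tau^{(0)})|_p$. If $q$ is prime to $C$, we therefore take $\mu=-\ord_qG(\tau^{(0)})$.

If $q$ divides $C$, put
\[
\widetilde\mu=-\ord_qG(\tau^{(0)})-\sum_{k<n}(-2)^{-k-1}\ord_qG(\widetilde U_k).
\]
For a prime $p\mid q$ let $\mu(p)=\langle D,E\rangle_p/(\ord_p(q)\log p)$. By Lemma \ref{denominator}, this is a rational number with denominator at most $HC$. By Proposition \ref{series},
\[
|\mu(p)-\widetilde\mu|\le2^{-n}\ord_q(C)<\frac1{2(HC)^2}.
\]
At most one rational number has these two properties. So $\mu=\mu(p)$ is the same for all $p\mid q$, and it is found from the continued fraction of $\widetilde\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $c=0$, and compute a $K$-basis $(f_j)$ of $L(A+D)$. For an integer $t$ put $f=\sum t^{j-1}f_j$. As $|A+D|$ has no base points, a given point lies in $\div f+A+D$ for at most $d$ values of $t$. After polynomially many trials we find a $t$ for which this divisor is disjoint from $D$ and $A$. Similarly we find an integer $a$ such that the fibre $x=a$ is disjoint from $D$. Then $E=D+\div(f/(x-a))$ is disjoint from $D$ and $A$. Apply Theorem \ref{local} and \eqref{fh}.
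\end{proof}

\begin{proof}[Proof of Corollary \ref{regulator}]
We first bound the number of points of $J(K)$ with $\widehat h\le1$. Over $\overline K$, the spaces $L(2A+D)$ form the Picard bundle $\mathcal E$ on $J$, whose determinant is numerically equivalent to $-\Theta$ \cite[VII, \S4]{acgh}. The forms $\kappa(D)$ give a nowhere vanishing map $\det\mathcal E\otimes[-1]^*\det\mathcal E\to\Sym^eR_4\otimes\oo_J$. So $\kappa$ is a finite morphism from $J$ to projective space, defined over $K$, with $\kappa^*\oo(1)$ numerically equivalent to $2\Theta$.

Let $S$ be the set of elements of $K$ of height at most $2+\log C$, with $C$ as in Theorem \ref{kummer}. Counting minimal polynomials shows that $\#S$ is bounded by a constant. By Theorem \ref{kummer}, a point with $\widehat h\le1$ has all its coordinates in $S$, in one of at most $(\dim R_4)^e$ standard affine charts. On each subvariety of $J$ of positive dimension meeting the chart, some coordinate is non-constant. Cutting $g$ times with the hyperplanes on which such a coordinate takes a value in $S$, we find at most $2^gg!\,(\#S)^g$ points in each chart. So the total number is at most a constant $T$. If $\alpha\in J(K)$ has infinite order, then $0,\alpha,\dots,T\alpha$ are distinct, and hence $\widehat h(\alpha)\ge T^{-2}$.

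By Minkowski's theorem, the Gram determinant of $k$ independent points is therefore at least $(kT^2)^{-k}$. So Theorem \ref{main} lets us test independence in polynomial time, and select a maximal independent subset of the $[D_i]$. Let $k$ be its size and $\Delta$ its Gram determinant. Modulo torsion, it generates a subgroup of index at most $(\Delta(kT^2)^k)^{1/2}$ in the group generated by all $[D_i]$. The coordinates of the $[D_i]$ with respect to this subset are rational numbers, with denominators at most this index. We approximate them from the height pairing and recover them by continued fractions. Integer linear algebra then gives the relations and the index, and so the regulator.
\end{proof}

\section{Comparison with other methods}\label{comparison}

Several ideas used above come from earlier work. Proposition \ref{series} is a version of Tate's telescoping series. As in Miller's algorithm for the Weil pairing \cite{mi}, only one argument of the pairing is doubled. Arithmetic in $J$ through linear algebra on Riemann--Roch spaces is due to K. Khuri-Makdisi \cite{km}, and our recurrence is a relative of his doubling and flipping operations. Approximate computations in polynomial time in the jacobians of modular curves were carried out by J.-M. Couveignes \cite[Chapter 12]{ec}, with complex analytic methods.

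The combination of a denominator bound with factorisation into coprimes is taken from M\"uller and Stoll \cite{ms1,ms2}. The proof of Theorem \ref{kummer} follows the pattern of Faltings's proof of the arithmetic Riemann--Roch theorem \cite{fa}. What is new are the uniform estimates of Theorem \ref{triple}, Proposition \ref{conditioning} and Lemma \ref{denominator}, which take the place of explicit formulas on the Kummer variety.

We have not implemented the algorithm, and we have made no attempt to keep the exponent in its running time small. In genus at most 2 the algorithms of \cite{ms1,ms2} have better bounds. Finally, Theorem \ref{limit} replaces the limit formula of \cite{djm} by a different one. It does not settle the convergence rate $O(n^{-2}\log n)$ which a conjecture of Lang predicts for the division polynomials themselves.

\begin{thebibliography}{99}

\bibitem{acgh} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.

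\bibitem{be} D. J. Bernstein, \emph{Factoring into coprimes in essentially linear time}, J. Algorithms 54 (2005).

\bibitem{bg} E. Bombieri, W. Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem{bhm} R. van Bommel, D. Holmes, J. S. M\"uller, \emph{Explicit arithmetic intersection theory and computation of N\'eron--Tate heights}, Math. Comp. 89 (2020); arXiv:1809.06791.

\bibitem{ec} B. Edixhoven, J.-M. Couveignes (eds.), \emph{Computational aspects of modular forms and Galois representations}, Ann. of Math. Studies 176, 2011.

\bibitem{fa} G. Faltings, \emph{Calculus on arithmetic surfaces}, Ann. of Math. 119 (1984).

\bibitem{fs} E. V. Flynn, N. P. Smart, \emph{Canonical heights on the Jacobians of curves of genus 2 and the infinite descent}, Acta Arith. 79 (1997).

\bibitem{gr} B. H. Gross, \emph{Local heights on curves}, in: Arithmetic geometry, Springer, 1986.

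\bibitem{ho1} D. Holmes, \emph{Computing N\'eron--Tate heights of points on hyperelliptic Jacobians}, J. Number Theory 132 (2012); arXiv:1004.4503.

\bibitem{ho2} D. Holmes, \emph{An Arakelov-theoretic approach to na\"ive heights on hyperelliptic Jacobians}, New York J. Math. 20 (2014).

\bibitem{hr} P. Hriljac, \emph{Heights and Arakelov's intersection theory}, Amer. J. Math. 107 (1985).

\bibitem{djm} R. de Jong, J. S. M\"uller, \emph{Canonical heights and division polynomials}, Math. Proc. Cambridge Philos. Soc. 157 (2014); arXiv:1306.4030.

\bibitem{kb} R. Kannan, A. Bachem, \emph{Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix}, SIAM J. Comput. 8 (1979).

\bibitem{km} K. Khuri-Makdisi, \emph{Linear algebra algorithms for divisors on an algebraic curve}, Math. Comp. 73 (2004).

\bibitem{la} S. Lang, \emph{Introduction to Arakelov theory}, Springer, 1988.

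\bibitem{ls} H. W. Lenstra, A. Silverberg, \emph{Algorithms for commutative algebras over the rational numbers}, Found. Comput. Math. 18 (2018).

\bibitem{mi} V. S. Miller, \emph{The Weil pairing, and its efficient calculation}, J. Cryptology 17 (2004).

\bibitem{mu} J. S. M\"uller, \emph{Computing canonical heights using arithmetic intersection theory}, Math. Comp. 83 (2014); arXiv:1105.1719.

\bibitem{ms1} J. S. M\"uller, M. Stoll, \emph{Computing canonical heights on elliptic curves in quasi-linear time}, LMS J. Comput. Math. 19 (2016); arXiv:1509.08748.

\bibitem{ms2} J. S. M\"uller, M. Stoll, \emph{Canonical heights on genus two Jacobians}, Algebra Number Theory 10 (2016); arXiv:1603.00640.

\bibitem{st} M. Stoll, \emph{An explicit theory of heights for hyperelliptic Jacobians of genus three}, in: Algorithmic and experimental methods in algebra, geometry, and number theory, Springer, 2017.

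\end{thebibliography}

\end{document}
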